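\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\tr}{tr}

\title{A variational construction of the multidimensional Kyle-Back
equilibrium with a risk averse informed trader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bose and Ekren on the existence of
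equilibrium in the continuous time Kyle-Back model with several assets,
non-Gaussian values and an informed trader with exponential utility. The
terminal pricing rule is found by minimizing an explicit functional, and the
market maker's problem is solved by Bayes' formula for a Brownian bridge. The
proof needs only Gaussian tails in place of log-concavity, and it gives an
explicit range for the risk aversion.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a simpler proof of the main theorem of Bose
and Ekren \cite[Theorem 4.2]{BE}. That theorem constructs an equilibrium in a
Kyle-Back market with $n$ assets when the fundamental value is strongly
log-concave and the risk aversion $\gamma$ of the informed trader is small. We
obtain the same equilibrium, with the same conditional distributions and the
same expected utility.

The model goes back to Kyle \cite{Kyle}, and to Back \cite{Back} for
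non-Gaussian values in continuous time. With several assets and a risk neutral
informed trader, the terminal price is the image of the total demand under an
optimal transport map from a Gaussian law to the law $\nu$ of the value
\cite{BCEL}. Risk aversion makes the price depend on the whole path of the
demand \cite{Cho}. For one asset and non-Gaussian values, this case is studied
in \cite{Shi,BE1}. Its main difficulty is that the source measure of the
transport map depends on the map.

In \cite{BE}, which contains the only proof for several assets that we know
of, this circularity is resolved by Schauder's theorem. The fixed point map is
defined by Brenier's theorem. It has an invariant set by Caffarelli's
contraction theorem, and it is continuous by the stability of optimal plans.
The equilibrium is then verified through a system of quasilinear equations,
the transition density of an associated diffusion, and Kushner's equation. Our
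proof uses none of these steps. It rests on two observations.

First, the Gaussian measure that enters the source measure has the mean
$-\gamma T\sigma^2\E[\tv]$, which is known in advance. Once this mean is
fixed, the fixed point condition is the Euler-Lagrange equation of the
functional \eqref{eq:J} below. A minimizer exists for every $\gamma>0$ by
Fatou's lemma.

Second, in the right state variable the strategy of the informed trader is an
ordinary Brownian bridge. The market maker's problem then reduces to Bayes'
formula, and the admissibility of the strategy reduces to Jensen's inequality.

Beyond textbook convex analysis and stochastic calculus, the proof uses one
result, the interior regularity of optimal transport maps. It serves only to
show that the potential already constructed is smooth with invertible
gradient, which the statements in \cite{BE} also require. Since log-concavity
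plays no role, the theorem extends to laws with Gaussian tails and a positive
$C^2$ density, such as finite mixtures of nondegenerate Gaussians.

Several ideas are borrowed. The candidate strategies, the function $E$ and the
plan of the verification for the informed trader come from \cite{BE}. Our
functional is modelled on the one used for moment measures by Cordero-Erausquin
and Klartag \cite{CK}, see also \cite{San}, and we compute its first variation
as Gangbo does in \cite{Gan}. Related problems that combine entropy and
transport appear in the scheme of \cite{JKO} and in the Schr\"odinger-Bass
bridge \cite{HLMPT,HPT}, where a transport map is also coupled with an
$h$-transform of Brownian motion. The description of an $h$-transform as a
mixture of bridges is classical \cite{Fol}, and \cite{AC} applies it to Kyle
models with trading costs or default.

Section \ref{s:model} recalls the model. Section \ref{s:prelim} introduces the
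potential, and Section \ref{s:main} states the equilibrium theorem. Section
\ref{s:prop} contains complements and the Gaussian example. The proofs of the
results of Sections \ref{s:prelim} and \ref{s:main} are in Section
\ref{s:proofs}.

\subsection{Notations}

Gradients $\nabla$ and Hessians $D^2$ are taken in the space variable. We write
$f^c(v)=\sup_x\{v\cdot x-f(x)\}$ for the convex conjugate, $\sharp$ for the
push-forward of measures, and $\cE(M)=\exp(M-\frac12\langle M\rangle)$ for the
stochastic exponential. The smallest and largest eigenvalues of the matrix
$\sigma$ below are $\underline\lambda$ and $\overline\lambda$. The constant $C$
may change from line to line.

The space $\Lambda=[0,T]\times C([0,T],\R^n)$ carries the pseudo-metric
$|t-s|+\sup_r|y_{t\wedge r}-y'_{s\wedge r}|$. As in \cite{BE}, a functional $u$
is in $C^{1,2}(\Lambda)$ if there are continuous functionals
$\partial_tu,\partial_yu,\partial_{yy}u$ on $\Lambda$ such that
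\[
du(t,Y)=\partial_tu\,dt+\partial_yu\cdot dY_t
+\tfrac12\tr(\partial_{yy}u\,d\langle Y\rangle_t)
\]
for every continuous semimartingale $Y$ with bounded characteristics.

\section{The multivariate model setup}\label{s:model}

The model is that of \cite{BE}. The value $\tv\in\R^n$ of the assets has law
$\nu$ and mean $m$, and $B$ is an independent $n$-dimensional Brownian motion.
The informed trader has the augmented filtration $(\cF_t)_{t\le T}$ generated
by $\tv$ and $B$, so $\cF_0$ is generated by $\tv$. Her position is $X$. The
noise traders hold $Z=\sigma B$, where $\sigma$ is symmetric and positive
definite, and we write $p_s$ for the density of $Z_s$. The market maker
observes only $Y=X+Z$ and quotes the prices $P_t=H(t,Y)$. The informed trader
has utility $-\gamma e^{-\gamma W_T}$, where $\gamma>0$ and
\[
W_T=W_T(X,H)=\int_0^T(\tv-P_t)\cdot dX_t-\sum_{i=1}^n\langle X^i,P^i\rangle_T .
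\]

\begin{assumption}\label{as:main}
The law $\nu$ has a positive density of class $C^2$ on $\R^n$, and
$\E[e^{a|\tv|^2}]<\infty$ for some $a>0$.
\end{assumption}

This assumption is in force throughout. It is weaker than the assumption of
\cite{BE}, which is that
\begin{equation}\label{eq:logconcave}
\nu(dv)=e^{-V(v)}dv\quad\text{for a $C^2$ function $V$ with }
D^2V\ge\kappa I_n,\quad\kappa>0 .
\end{equation}

\begin{definition}
The set $\cH$ of pricing rules consists of the maps $H:\Lambda\to\R^n$ with
components in $C^{1,2}(\Lambda)$ and
$\E|H(T,Z)|^2+\int_0^T\E|H(t,Z)|^2dt<\infty$.
\end{definition}

\begin{definition}
For $H\in\cH$, the set $\cA(H)$ of admissible strategies consists of the
continuous integrable $(\cF_t)$-semimartingales $X$ with $X_0=0$ and
\begin{equation}\label{eq:novikov}
\E\Big[\exp\Big(\frac{\gamma^2}{2}\int_0^T
|\sigma(\tv-H(t,X+Z))|^2dt\Big)\Big]<\infty .
\end{equation}
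\end{definition}

\begin{definition}
An equilibrium is a pair $H^*\in\cH$, $X^*\in\cA(H^*)$ with two properties.
\begin{itemize}
\item Rationality: for $Y=X^*+Z$ we have $H^*(t,Y)=\E[\tv\,|\,\cF^Y_t]$ for
all $t$, and $H^*(T,Y)=\tv$ a.s.
\item Optimality: $X^*$ maximizes $\E[-\gamma e^{-\gamma W_T(X,H^*)}]$ over
$X\in\cA(H^*)$.
\end{itemize}
\end{definition}

\section{Preliminary Results}\label{s:prelim}

Set
\[
u_0=-\gamma T\sigma^2m,\qquad q(x)=\frac{|\sigma^{-1}(x-u_0)|^2}{2T}.
\]
For a function $\phi$ with $\int e^{\gamma\phi-q}dx<\infty$, let $\mu^\phi$ be
the probability measure with density proportional to $e^{\gamma\phi-q}$. We
call a convex function $\phi:\R^n\to\R$ with $\phi(0)=0$ a \emph{potential} if
this integral is finite and
\begin{equation}\label{eq:transport}
(\nabla\phi)_\sharp\mu^\phi=\nu .
\end{equation}
Given a potential, define on $[0,T]\times\R^n$
\[
E(t,z)=\frac1\gamma\ln\E\big[e^{\gamma\phi(z+Z_T-Z_t)}\big],\qquad
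K_{t,z}(dx)=e^{\gamma\phi(x)-\gamma E(t,z)}\,p_{T-t}(x-z)\,dx,
\]
with $K_{T,z}=\delta_z$. Note that $E(T,\cdot)=\phi$ and $K_{0,u_0}=\mu^\phi$.

\begin{lemma}\label{lem:E}
Let $\phi$ be a potential.
\begin{itemize}
\item[(i)] $\phi$ is of class $C^3$, and $\nabla\phi$ is a diffeomorphism of
$\R^n$.
\item[(ii)] There is $\theta\in(0,1)$ such that
$\gamma\phi(x)\le\frac{\theta}{2T}|\sigma^{-1}x|^2+C$ for all $x$.
\item[(iii)] $E$ is finite and convex in $z$. Both $E$ and $\nabla E$ are of
class $C^{1,2}$ on $[0,T]\times\R^n$, and
\begin{gather}
\partial_tE+\tfrac12\tr(\sigma^2D^2E)+\tfrac\gamma2|\sigma\nabla E|^2=0,
\label{eq:pde}\\
|\nabla E(t,z)|\le C(1+|z|),\qquad
\nabla E(t,z)=\int\nabla\phi\,dK_{t,z}.\label{eq:grad}
\end{gather}
\end{itemize}
\end{lemma}

The following functions are needed only to state the result in the variables
of \cite{BE}. For $t<T$, let $\chi(t,\xi)$ be the minimizer of the strongly
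convex function
$z\mapsto E(t,z)+|\sigma^{-1}(\xi-z)|^2/(2\gamma(T-t))$, and let
$\chi(T,\xi)=\xi$. By the first order condition,
\begin{equation}\label{eq:chi}
z=\chi(t,\xi)\iff \xi=z+\gamma(T-t)\sigma^2\nabla E(t,z).
\end{equation}
Put
\[
\Gamma(t,\xi)=E(t,\chi(t,\xi)),\qquad
P(t,\xi)=\nabla E(t,\chi(t,\xi)),\qquad
G(t,\xi,T,\cdot)=K_{t,\chi(t,\xi)} .
\]
By \eqref{eq:grad} and \eqref{eq:transport} we have $\nabla E(0,u_0)=m$. Hence
\eqref{eq:chi} gives
\begin{equation}\label{eq:initial}
\chi(0,0)=u_0,\qquad P(0,0)=m,\qquad \Gamma(0,0)=E(0,u_0).
\end{equation}

\begin{remark}\label{rem:same}
The fixed point condition of \cite[Theorem 3.5]{BE} is
$(\nabla\phi)_\sharp G(0,0,T,\cdot)=\nu$. By \eqref{eq:initial}, every
potential satisfies it. Conversely, let $\phi$ be a fixed point in the sense
of \cite{BE}. Its Hessian is bounded by some
$l<1/(\gamma T\overline\lambda^2)$, so (ii) holds, and \eqref{eq:grad} and
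\eqref{eq:chi} follow as for a potential. Then $\nabla E(0,\chi(0,0))=m$,
which forces $\chi(0,0)=u_0$. Thus $\phi$ is a potential, and our results
apply to it.
\end{remark}

\begin{theorem}\label{thm:potential}
For every $\gamma>0$, the functional
\begin{equation}\label{eq:J}
J(f)=\frac1\gamma\ln\int e^{\gamma f-q}\,dx+\int f^c\,d\nu
\end{equation}
attains its minimum over the convex functions $f:\R^n\to\R$ with $f(0)=0$.
Every minimizer is a potential.
\end{theorem}

\section{Main result}\label{s:main}

Fix a potential $\phi$ and put $\zeta=(\nabla\phi)^{-1}(\tv)$. This random
vector has law $\mu^\phi$. For a continuous path $y$, define the state
$U(t,y)$ by
\begin{equation}\label{eq:U}
U(t,y)=u_0+y_t+\gamma\sigma^2\int_0^t\nabla E(s,U(s,y))\,ds ,
\end{equation}
and define $\xi(t,y)$ by $\chi(t,\xi(t,y))=U(t,y)$. The candidate pricing rule
and strategy are those of \cite{BE}:
\begin{gather}
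H^*(t,y)=P(t,\xi(t,y))=\nabla E(t,U(t,y)),\label{eq:H}\\
dX^*_t=\frac{\zeta-\xi_t}{T-t}\,dt,\qquad X^*_0=0,\qquad
\xi_t=\xi(t,X^*+Z).\label{eq:X}
\end{gather}

\begin{lemma}\label{lem:adm}
Equations \eqref{eq:U} and \eqref{eq:X} have unique solutions. The components
of $\xi$ are in $C^{1,2}(\Lambda)$, and $H^*\in\cH$. Moreover,
$X^*\in\cA(H^*)$ if
\begin{equation}\label{eq:small}
\E\big[e^{2\gamma^2T|\sigma(\tv-m)|^2}\big]<\infty .
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:main} and \eqref{eq:small}, the pair $(H^*,X^*)$ is
an equilibrium. Given $\cF^Y_t$, the law of $\xi_T$ is $G(t,\xi_t,T,\cdot)$
and the law of $\tv$ is $(\nabla\phi)_\sharp G(t,\xi_t,T,\cdot)$. The wealth of
the informed trader satisfies
$\E[-e^{-\gamma W_T}\,|\,\cF_0]=-e^{-\gamma c(\tv)}$, where
\begin{equation}\label{eq:c}
c(v)=\phi^c(v)-\frac{\gamma T}{2}|\sigma(v-P(0,0))|^2+\Gamma(0,0)
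+\frac{\gamma T}{2}|\sigma P(0,0)|^2 .
\end{equation}
\end{theorem}

\begin{corollary}[The theorem of \cite{BE}]\label{cor:BE}
Under \eqref{eq:logconcave}, a potential exists and the conclusions of Theorem
\ref{thm:main} hold for every
\[
0<\gamma<\frac{\sqrt\kappa}{2\overline\lambda\sqrt T}.
\]
\end{corollary}

\begin{proof}
We have $V(v)\ge V(m)+\nabla V(m)\cdot(v-m)+\frac\kappa2|v-m|^2$. So Assumption
\ref{as:main} holds, and \eqref{eq:small} holds when
$2\gamma^2T\overline\lambda^2<\kappa/2$. Now apply Theorems
\ref{thm:potential} and \ref{thm:main}.
\end{proof}

\section{Properties of the Equilibrium and Examples}\label{s:prop}

Nothing in this section is used in the proof of Theorem \ref{thm:main}.

\subsection{Properties of the equilibrium}

\emph{The Hessian bound.} The fixed point of \cite{BE} has a bounded Hessian.
Under \eqref{eq:logconcave}, so does every potential. We use Caffarelli's
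contraction theorem \cite{Caf00} in the form stated in \cite[Theorem 1.1]{GS}.
If $e^{-V_1}$ and $e^{-V_2}$ are probability densities on $\R^n$ with finite
second moments, and $V_1,V_2\in C^2$ satisfy $D^2V_1\le\alpha I_n$ and
$D^2V_2\ge\beta I_n$ with $\alpha,\beta>0$, then the optimal map from the
first to the second is $\sqrt{\alpha/\beta}$-Lipschitz. By Lemma \ref{lem:E},
this applies to $\mu^\phi$ and $\nu$, since
$D^2(q-\gamma\phi)\le I_n/(T\underline\lambda^2)$. It gives
\[
0\le D^2\phi\le\frac{I_n}{\underline\lambda\sqrt{\kappa T}} .
\]
For $\gamma<\underline\lambda\sqrt\kappa/(\overline\lambda^2\sqrt T)$, this
bound is smaller than $1/(\gamma T\overline\lambda^2)$. Thus $\phi$ lies in the
class $C_l$ of \cite{BE}, and \cite[Theorem 3.5]{BE} is recovered as well.

\medskip\noindent
\emph{Large risk aversion.} Condition \eqref{eq:small} is used only to check
\eqref{eq:novikov} for $X^*$. In turn, \eqref{eq:novikov} is used only to make
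$\cE(M)$ a martingale, where $M=\gamma\int(\tv-P_t)\cdot\sigma\,dB_t$. If this
martingale property replaces \eqref{eq:novikov} in the definition of $\cA(H)$,
then Theorem \ref{thm:main} holds for every $\gamma>0$.

Indeed, integration by parts in \eqref{eq:bridge} below gives
$|U(t,X^*+Z)|\le|u_0|+|\zeta|+2\sup_{s\le t}|Z_s|$. By \eqref{eq:grad}, for
each fixed value of $\tv$ the integrand of $M$ is a progressively measurable
functional of $B$ bounded by $C(1+\sup_{s\le t}|B_s|)$. Bene\v{s}' criterion
\cite[Corollary 3.5.16]{KS} says that such an integrand yields a true
martingale. Hence $\E[\cE(M)_T\,|\,\tv]=1$ for $X^*$.

\subsection{Gaussian example}

Let $\nu=N(m,\Sigma)$ and try $\phi(x)=\frac12x\cdot Ax+m\cdot x$ with $A$
positive definite. The linear terms in $\gamma\phi-q$ cancel, so $\mu^\phi$ is
the centered Gaussian law with inverse covariance $\sigma^{-2}/T-\gamma A$.
Condition \eqref{eq:transport} becomes
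$A\Sigma^{-1}A+\gamma A=\sigma^{-2}/T$, which is solved by
\[
A=\Sigma^{1/2}\Big[\Big(\tfrac1T\Sigma^{-1/2}\sigma^{-2}\Sigma^{-1/2}
+\tfrac{\gamma^2}{4}I_n\Big)^{1/2}-\tfrac\gamma2I_n\Big]\Sigma^{1/2}.
\]
For $n=1$ this is the coefficient found in \cite{Cho,BE}.

\section{Proofs}\label{s:proofs}

\subsection{Proofs of the results in Section \ref{s:prelim}}

Let $f:\R^n\to\R$ be convex and $b>0$. The value $e^{\gamma f(x)}$ is at most
the average of the convex function $e^{\gamma f}$ over the unit ball centered
at $x$. Therefore
\begin{equation}\label{eq:ball}
e^{\gamma f(x)}\le C\exp\Big(b\max_{|x'-x|\le1}q(x')\Big)
\int e^{\gamma f-bq}\,dx',
\end{equation}
where $C$ depends only on $n$.

\begin{proof}[Proof of Theorem \ref{thm:potential}]
\emph{Existence.} Since $\nu$ has a second moment, $J(\e|\cdot|^2)$ is finite
for small $\e>0$. Let $(\phi_k)$ be a minimizing sequence. As $\phi_k(0)=0$,
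we have $\phi_k^c\ge0$, so the integrals $\int e^{\gamma\phi_k-q}dx$ are
bounded. By \eqref{eq:ball} with $b=1$, the sequence $\phi_k(x)$ is bounded
above for each $x$. It is bounded below because $\phi_k(x)\ge-\phi_k(-x)$. A
subsequence therefore converges pointwise to a finite convex function $\phi$
with $\phi(0)=0$ \cite[Theorem 10.9]{Roc}. Along it, $\phi^c\le\liminf\phi_k^c$
by the definition of the conjugate. Fatou's lemma, applied to both integrals
in \eqref{eq:J}, shows that $\phi$ is a minimizer.

\emph{First variation.} Let $\phi$ be any minimizer. Both integrals in
$J(\phi)$ are finite. Since $\nu$ has a positive density, the convex function
$\phi^c$ is finite a.e., hence everywhere. So $\phi^c$ is differentiable a.e.,
and $\phi(x)/|x|\to\infty$ as $|x|\to\infty$.

Let $g$ be continuous with compact support, and let $\phi_\e=\phi+\e g$ for
$\e>0$. The convex envelope $\phi_\e^{cc}$ lies between $\phi-\e\|g\|_\infty$
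and $\phi_\e$, and it has the same conjugate as $\phi_\e$. Adding a constant
does not change $J$, so $J(\phi)\le J(\phi_\e^{cc})\le J(\phi_\e)$. This reads
\begin{equation}\label{eq:variation}
0\le\frac1{\gamma\e}\ln\int e^{\gamma\e g}\,d\mu^\phi
+\int\frac{\phi_\e^c-\phi^c}{\e}\,d\nu .
\end{equation}
Fix a point $v$ at which $\phi^c$ is differentiable. Then $\nabla\phi^c(v)$ is
the only maximizer of $x\mapsto v\cdot x-\phi(x)$. Let $x_\e$ maximize
$x\mapsto v\cdot x-\phi_\e(x)$. It is within $2\e\|g\|_\infty$ of optimal for
the unperturbed problem, so $x_\e\to\nabla\phi^c(v)$ as $\e\to0$. Moreover,
\[
\phi_\e^c(v)=v\cdot x_\e-\phi(x_\e)-\e g(x_\e)\le\phi^c(v)-\e g(x_\e).
\]
The last integrand in \eqref{eq:variation} is thus bounded by $\|g\|_\infty$
and has upper limit at most $-g(\nabla\phi^c)$ a.e. Fatou's lemma gives
$\int g(\nabla\phi^c)\,d\nu\le\int g\,d\mu^\phi$. The same holds for $-g$, so
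$(\nabla\phi^c)_\sharp\nu=\mu^\phi$.

Since $\mu^\phi$ has a density, $\phi$ is differentiable at $\nabla\phi^c(v)$
for $\nu$-a.e.\ $v$. At such a point the first order condition gives
$\nabla\phi(\nabla\phi^c(v))=v$. This proves \eqref{eq:transport}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
(i) We use Caffarelli's regularity theorem \cite{Caf92} in the whole-space form
of \cite[Theorem 1]{CF}. If the gradient of a convex function pushes one
positive probability density on $\R^n$ to another, and both densities are in
$C^{k,\beta}_{\rm loc}$ with $k\ge0$ and $0<\beta<1$, then this gradient is a
$C^{k+1,\beta}_{\rm loc}$ diffeomorphism of $\R^n$. The density of $\mu^\phi$
is locally Lipschitz, so the case $k=0$ gives $\phi\in C^2$. The density is
then $C^2$, and the case $k=1$ gives (i).

(ii) Convexity and $\phi(0)=0$ give $\phi(x)\le|x||\nabla\phi(x)|$. On the set
$\{\gamma\phi>q/2\}$ we therefore have $q(x)\le2\gamma|x||\nabla\phi(x)|$,
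which implies $q\le C(1+|\nabla\phi|^2)$. Splitting the integral along this
set and using \eqref{eq:transport}, we get
\[
\int e^{\gamma\phi-(1-\delta)q}\,dx\le\int e^{-(\frac12-\delta)q}\,dx
+C\int e^{\delta C(1+|v|^2)}\,\nu(dv),
\]
with $C$ independent of $\delta$. The right side is finite for small
$\delta>0$. Now \eqref{eq:ball} with $b=1-\delta$ gives (ii) for any
$\theta\in(1-\delta,1)$.

(iii) By (ii) and a Gaussian integration,
\[
e^{\gamma E(t,z)}\le
C\,\E\Big[e^{\frac{\theta}{2T}|\sigma^{-1}z+B_T-B_t|^2}\Big]
\le C(1-\theta)^{-n/2}\exp\Big(\frac{\theta|\sigma^{-1}z|^2}{2T(1-\theta)}\Big).
\]
Jensen's inequality gives $E(t,z)\ge\phi(z)\ge\nabla\phi(0)\cdot z$, and
H\"older's inequality shows that $E(t,\cdot)$ is convex.

The function $h=e^{\gamma E}$ is the convolution of $e^{\gamma\phi}$ with
$p_{T-t}$. For $t<T$ it is smooth and solves
$\partial_th+\frac12\tr(\sigma^2D^2h)=0$, which is \eqref{eq:pde}. To reach
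$t=T$, fix $R$ and use a cutoff to write $e^{\gamma\phi}=f_1+f_2$, where $f_1$
is $C^3$ with compact support and $f_2$ vanishes on $\{|x|\le R+1\}$. The
space derivatives of $f_1*p_{T-t}$ of order at most three converge uniformly
to those of $f_1$ as $t\to T$. By (ii), $f_2*p_{T-t}$ and all its space
derivatives converge to $0$ uniformly on $\{|z|\le R\}$. So the space
derivatives of $h$ of order at most three are continuous on $[0,T]\times\R^n$.
By the heat equation, so are $\partial_th$ and $\partial_t\nabla h$. Since
$h>0$, the regularity of $E$ follows.

A convex function bounded in absolute value by $C(1+|z|^2)$ has a gradient of
linear growth, as one sees from increments of length $1+|z|$. This gives the
bound in \eqref{eq:grad}, including for $\nabla\phi=\nabla E(T,\cdot)$. That
bound and (ii) allow differentiation under the expectation defining $E$, which
gives the formula in \eqref{eq:grad}.
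\end{proof}

\subsection{Construction of the candidate strategies}\label{ss:construct}

This subsection and the next three prove Lemma \ref{lem:adm} and Theorem
\ref{thm:main}.

By Lemma \ref{lem:E}, $\nabla E$ is locally Lipschitz in $z$ and has linear
growth, uniformly in $t$. So \eqref{eq:U} has a unique solution for every
path. It is non-anticipative, and it is continuous on $\Lambda$ by Gronwall's
lemma. For a continuous semimartingale $Y$, the process $U_t=U(t,Y)$ satisfies
\begin{equation}\label{eq:dU}
dU_t=dY_t+\gamma\sigma^2\nabla E(t,U_t)\,dt .
\end{equation}
By It\^o's formula, $F(t,U(t,y))$ is in $C^{1,2}(\Lambda)$ whenever $F$ is of
class $C^{1,2}$ on $[0,T]\times\R^n$. Its three derivatives are
$\partial_tF+\gamma\nabla F\cdot\sigma^2\nabla E$, $\nabla F$ and $D^2F$,
evaluated at $(t,U(t,y))$. By \eqref{eq:H} and \eqref{eq:chi}, this covers the
components of $H^*$ and of $\xi$.

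By \eqref{eq:chi}, we have
$\xi(t,Y)=U_t+\gamma(T-t)\sigma^2\nabla E(t,U_t)$. In view of \eqref{eq:dU}, a
process $X$ solves \eqref{eq:X} if and only if $U_t=U(t,X+Z)$ solves
\[
dU_t=\frac{\zeta-U_t}{T-t}\,dt+\sigma\,dB_t,\qquad U_0=u_0 .
\]
The unique solution of this linear equation is the Brownian bridge
\begin{equation}\label{eq:bridge}
U_t=u_0+\frac tT(\zeta-u_0)+(T-t)\int_0^t\frac{\sigma\,dB_s}{T-s},
\qquad U_T=\zeta .
\end{equation}
Hence \eqref{eq:X} has exactly one solution, namely
\begin{equation}\label{eq:Xexplicit}
X^*_t=\int_0^t\Big(\frac{\zeta-U_s}{T-s}
-\gamma\sigma^2\nabla E(s,U_s)\Big)ds
\end{equation}
with $U$ given by \eqref{eq:bridge}. By \eqref{eq:bridge} and \eqref{eq:grad},
the integrand has $L^1$ norm at most $C(T-s)^{-1/2}$. So $X^*$ is continuous
and has integrable variation on $[0,T]$.

\subsection{Market maker's problem}\label{ss:mm}

Let $Y=X^*+Z$. By \eqref{eq:U}, each of $U$ and $Y$ is a non-anticipative
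functional of the other, so they generate the same filtration.

Let $\mathbb W$ be the law of $u_0+Z$ on path space, and let $\omega$ be the
canonical process. Conditionally on their endpoints, $U$ and $u_0+Z$ are the
same Brownian bridge, because $\zeta$ is independent of $B$. The law
$\mu^\phi$ of $U_T$ has density $e^{\gamma\phi-\gamma E(0,u_0)}$ with respect
to the law of $u_0+Z_T$. The law of $U$ therefore has density $L_T$ with
respect to $\mathbb W$, where
\[
L_t=e^{\gamma E(t,\omega_t)-\gamma E(0,u_0)} .
\]
By the definition of $E$, the process $L$ is a $\mathbb W$-martingale. Bayes'
formula then shows that
\[
\text{the law of $U_T$ given $\cF^Y_t$ is }K_{t,U_t}=G(t,\xi_t,T,\cdot).
\]
Since $\xi_T=U_T=\zeta$ and $\tv=\nabla\phi(\zeta)$, this gives both
conditional laws in Theorem \ref{thm:main}. With \eqref{eq:grad}, it also gives
\[
\E[\tv\,|\,\cF^Y_t]=\int\nabla\phi\,dK_{t,U_t}=\nabla E(t,U_t)=H^*(t,Y),
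\qquad H^*(T,Y)=\tv .
\]
So the pricing rule is rational.

Finally, \eqref{eq:pde} gives
$dL_t=\gamma L_t\nabla E(t,\omega_t)\cdot d\omega_t$. By Girsanov's theorem,
the process $Y_t=U_t-u_0-\gamma\sigma^2\int_0^t\nabla E(s,U_s)\,ds$ has the
same law as $Z$.

\subsection{Admissibility of the candidate strategies}\label{ss:adm}

Keep $Y=X^*+Z$ and put $P_t=H^*(t,Y)=\E[\tv\,|\,\cF^Y_t]$. Since $Y$ and $Z$
have the same law, $\E|H^*(t,Z)|^2=\E|P_t|^2\le\E|\tv|^2$. Hence $H^*\in\cH$.

The function $\Phi(x)=e^{\gamma^2T|\sigma x|^2/2}$ is convex and even. By
convexity and the conditional Jensen inequality,
\[
\E\,\Phi(\tv-P_t)\le\tfrac12\E\,\Phi(2(\tv-m))+\tfrac12\E\,\Phi(2(P_t-m))
\le\E\,\Phi(2(\tv-m)).
\]
Jensen's inequality in the time variable now gives
\[
\E\Big[e^{\frac{\gamma^2}{2}\int_0^T|\sigma(\tv-P_t)|^2dt}\Big]
\le\frac1T\int_0^T\E\,\Phi(\tv-P_t)\,dt
\le\E\big[e^{2\gamma^2T|\sigma(\tv-m)|^2}\big].
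\]
Under \eqref{eq:small} this is finite, so $X^*\in\cA(H^*)$. Lemma
\ref{lem:adm} is proved.

\subsection{Informed trader's problem}\label{ss:it}

Let $X\in\cA(H^*)$ be arbitrary, and put
\[
Y=X+Z,\qquad U_t=U(t,Y),\qquad P_t=\nabla E(t,U_t),\qquad A_t=D^2E(t,U_t).
\]
We have
\[
\sum_id\langle X^i,P^i\rangle=\tr(A\,d\langle X,Y\rangle),\qquad
d\langle Y\rangle=\sigma^2dt+d\langle X,Y\rangle+d\langle Y,X\rangle
-d\langle X\rangle .
\]
It\^o's formula, \eqref{eq:dU} and \eqref{eq:pde} therefore give
\[
dE(t,U_t)=P_t\cdot dY_t+\frac\gamma2|\sigma P_t|^2dt
+\sum_id\langle X^i,P^i\rangle_t-\frac12\tr(A_t\,d\langle X\rangle_t).
\]
Subtract this from
$d(\tv\cdot U_t)=\tv\cdot dY_t+\gamma\,\tv\cdot\sigma^2P_t\,dt$, integrate, and
use $2\tv\cdot\sigma^2P_t-|\sigma P_t|^2=|\sigma\tv|^2-|\sigma(\tv-P_t)|^2$.
With $M_t=\gamma\int_0^t(\tv-P_s)\cdot\sigma\,dB_s$, we obtain
\[
\big[\tv\cdot U_t-E(t,U_t)\big]_0^T
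=W_T+\frac1\gamma\Big(M_T-\frac12\langle M\rangle_T\Big)
+\frac{\gamma T}2|\sigma\tv|^2+\frac12\int_0^T\tr(A_t\,d\langle X\rangle_t).
\]
By \eqref{eq:initial}, the function in \eqref{eq:c} equals
$c(v)=\phi^c(v)-v\cdot u_0+E(0,u_0)-\frac{\gamma T}{2}|\sigma v|^2$. Since
$E(T,\cdot)=\phi$, the last display becomes
\[
e^{-\gamma W_T}=\cE(M)_T\,e^{-\gamma c(\tv)}\,e^{\gamma\Delta},
\]
where
\[
\Delta=\big[\phi^c(\tv)+\phi(U_T)-\tv\cdot U_T\big]
+\frac12\int_0^T\tr(A_t\,d\langle X\rangle_t).
\]
The bracket is nonnegative by the definition of $\phi^c$. The integral is
nonnegative because $E$ is convex in $z$. Both vanish for $X^*$, which has
finite variation and satisfies $\nabla\phi(U_T)=\tv$.

Condition \eqref{eq:novikov} is Novikov's condition for $M$, so
$\E[\cE(M)_T\,|\,\cF_0]=1$. It follows that
\[
\E\big[-e^{-\gamma W_T(X,H^*)}\,\big|\,\cF_0\big]\le-e^{-\gamma c(\tv)},
\qquad\text{with equality for }X=X^* .
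\]
Lemma \ref{lem:E}(ii) gives $\phi^c(v)\ge\frac{\gamma T}{2\theta}|\sigma v|^2-C$,
so $c$ is bounded below and the right side is integrable. Taking expectations
shows that $X^*$ is optimal. Theorem \ref{thm:main} is proved. \qed

\end{document}
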